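\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Ord}{{\rm ord}}
\newcommand{\Av}{{\rm av}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Free actions on toric Calabi-Yau hypersurfaces]{Free actions on toric Calabi-Yau hypersurfaces and spherical space forms}
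\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite group of automorphisms of a Gorenstein toric Fano variety, of any dimension, is solvable if it acts freely on an anticanonical hypersurface. Apart from groups of prime power order, the groups which occur are exactly the symmetry groups of the reflexive polytope that act freely on its boundary.
\end{abstract}

\maketitle

\section{Introduction}

Dividing by a finite group is one of the main ways to obtain new Calabi-Yau manifolds, and free actions are the usual source of those which are not simply connected. For smooth quintic threefolds the groups were determined by Oguiso and Yu (\cite{OY15}). Yu (\cite{Yu15}) then computed Hodge numbers and fundamental groups of the resolved quotients, and pointed out how little is known about finite groups acting on other Calabi-Yau threefolds. A basic question, in any dimension, is whether a non-solvable group can act freely.

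Let $\Delta$ be a reflexive polytope of dimension $d$, let $P$ be its toric Fano variety, and let $X\subset P$ be an anticanonical hypersurface. These are Batyrev's Calabi-Yau varieties (\cite{Ba94}). There are already $473{,}800{,}776$ reflexive polytopes for $d=4$ (\cite{KS00}), and no list is available for larger $d$. The purpose of this paper is to describe, for all $d$ at once, the finite subgroups $G<\Aut(P)$ which act freely on $X$. The answer is Theorem \ref{thm:main} (see also Corollary \ref{cor:pi1}): \emph{the group $G$ is always solvable, and a group whose order is not a prime power occurs for $\Delta$ if and only if it is isomorphic to a group of lattice symmetries acting freely on the boundary of $\Delta$.} In particular $G$ is a $p$-group or the fundamental group of a spherical space form. The restrictions on $G$ need no assumption on the singularities of $X$, and $G$ need not normalize the torus.

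Free actions of subgroups of the torus were treated by Batyrev and Kreuzer (\cite{BK06}), who found $16$ cases for $d=4$. For general subgroups of $\Aut(P)$, Braun, Lukas and Sun (\cite{BLS18}) settled the threefolds with $h^{1,1}\leq 3$ by computer. Complete intersection threefolds in products of projective spaces are treated in \cite{Br11} (see also \cite{BFNP14}). The idea of producing free actions from symmetries of the polytope appears in V.~Braun's construction on the $24$-cell (\cite{Br12}). Our theorem shows that this construction accounts for all groups other than $p$-groups.

The proof rests on a divisibility property. An element of prime order $p$ forces the part of $\Delta$ which it fixes to be $p$ times a lattice polytope, and Brion's formula shows that this part cannot be divisible any further (Section \ref{ss:fixed}). Hence different primes can hardly interact, unless $G$ acts freely on the lattice. By a theorem of Zassenhaus, it then remains to exclude the binary icosahedral group (Lemma \ref{lem:ico}).

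The question for arbitrary Calabi-Yau manifolds is not settled here. We also do not classify the $p$-groups, and we do not treat complete intersections or automorphisms of $X$ which fail to extend to the ambient variety.

\medskip
\noindent
{\bf Notations and conventions.} We work over $\C$. The letters $p,q,\ell$ denote primes.

$M$ is a lattice of rank $d\geq 2$, $N$ is its dual, and $T:=\Hom(M,\C^*)$.

For a group $H$ acting on $M$, we write $M^H$ for the fixed sublattice and set $\Delta^H:=\Delta\cap M^H_\R$. We use the same notation for a single element.

$O_p(G)$ is the largest normal $p$-subgroup of $G$, and $Z(G)$ is the center. For a $p$-group $R$, $\Omega_1(R)$ is the subgroup generated by the elements of order $p$.

$C_n$ is cyclic of order $n$, $D_{2n}$ is dihedral of order $2n$, and $A_n$ is alternating of degree $n$.

\section{Toric hypersurfaces and fixed points of automorphisms}\label{ss:fixed}

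Let $\Delta\subset M_\R$ be a reflexive polytope. This means that its vertices lie in $M$ and that
$$\Delta=\{m\in M_\R\;|\;\la m,n\ra\geq -1 \text{ for all } n\in U\}$$
for a finite set $U\subset N$. The origin is the only interior lattice point of $\Delta$, and all other lattice points of $\Delta$ are primitive. Let $\Aut(\Delta)<\GL(M)$ be the stabilizer of $\Delta$. For $H<\Aut(\Delta)$, the origin is also the only lattice point in the relative interior of $\Delta^H$.

Let $P$ be the toric variety of $\Delta$ and let $D$ be its toric boundary. The line bundle $L:=\mathcal O(D)\cong\mathcal O(-K_P)$ is ample, and the monomials $x^m$ with $m\in\Delta\cap M$ form a basis of $H^0(P,L)$. For a face $F$ of $\Delta$, let $M_F\subset M$ be the lattice of vectors parallel to $F$. The corresponding torus orbit is $O_F=\Hom(M_F,\C^*)$.

The group $\Aut(P)$ is linear algebraic, $T$ is a maximal torus, and the normalizer of $T$ is $T\rtimes \Aut(\Delta)$ (cf. \cite{BG99}). We call the elements of this normalizer {\it monomial}. A monomial automorphism $g$ acts on rational functions by
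\begin{equation}\label{eq:monomial}
g(x^m)=t_g(m)\,x^{\sigma m},\qquad t_g\in T,\quad \sigma\in\Aut(\Delta),
\end{equation}
and we call $\sigma$ its {\it linear part}.

\begin{lemma}\label{lem:rho}
There is a homomorphism $\rho:\Aut(P)\to\Aut(\Delta)$ such that every $g\in\Aut(P)$ of finite order is conjugate to a monomial automorphism with linear part $\rho(g)$.
\end{lemma}

\begin{proof}
Fix a Borel subgroup $B\supset T$ of the identity component $\Aut^0(P)$. Let $S<\Aut(\Delta)$ consist of the elements which normalize $B$. Then $T\rtimes S$ is the normalizer of the pair $(B,T)$. It meets every component of $\Aut(P)$, because all such pairs are conjugate under $\Aut^0(P)$. It meets $\Aut^0(P)$ in the centralizer of $T$ in $B$, which is $T$. So $\Aut(P)/\Aut^0(P)\cong S$, and this defines $\rho$.

By \cite[Theorem 7.5]{St68}, a semisimple automorphism of a connected linear algebraic group preserves a Borel subgroup and a maximal torus in it. Hence $g$ is conjugate under $\Aut^0(P)$ to an element of $T\rtimes S$, whose linear part must be $\rho(g)$.
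\end{proof}

\begin{definition}
A {\it free pair} $(X,G)$ in $P$ consists of a divisor $X\in|L|$ and a finite subgroup $G<\Aut(P)$ which preserves $X$ and acts freely on it.
\end{definition}

Note that $\Aut(P)$ acts on free pairs, moving $X$ and conjugating $G$.

\begin{definition}\label{def:colour}
Let $\sigma\in\Aut(\Delta)$ satisfy $\sigma^p=1$. A {\it $p$-coloring} of $\sigma$ is a homomorphism $c:M^\sigma\to\Z/p$ such that

(1) $c$ vanishes on $(1+\sigma+\cdots+\sigma^{p-1})M$, and

(2) $c(e)\neq 0$ whenever $e$ is a primitive vector parallel to an edge of $\Delta^\sigma$.
\end{definition}

\begin{lemma}\label{lem:fixed}
Let $(X,G)$ be a free pair, and let $g\in G$ be monomial of order $p$ with linear part $\sigma$. Then the vertices of $\Delta^\sigma$ lie in $M$ and are congruent to each other modulo $pM$. Moreover $t_g|_{M^\sigma}$ takes values in the group $\mu_p\cong\Z/p$ and is a $p$-coloring of $\sigma$.
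\end{lemma}

\begin{proof}
Write $t=t_g$. From $g^p=1$ we get $t(m+\sigma m+\cdots+\sigma^{p-1}m)=1$ for all $m\in M$. This gives $t(M^\sigma)\subset\mu_p$ and condition (1).

The fixed locus $P^g$ misses the ample divisor $X$, so it is finite. Lift $g$ to $L$ in such a way that the equation of $X$ is invariant. Then $g$ acts trivially on the fiber of $L$ at every point of $P^g$. On sections it acts by $x^m\mapsto \varepsilon\, t(m)x^{\sigma m}$ for some constant $\varepsilon$.

Let $\Gamma$ be a face of $\Delta^\sigma$ and let $F$ be the smallest face of $\Delta$ containing it. Then $F$ is $\sigma$-stable, $F\cap M_\R^\sigma=\Gamma$, and $M_F^\sigma$ is the lattice of vectors parallel to $\Gamma$. By (\ref{eq:monomial}), a point $y\in O_F$ is fixed by $g$ if and only if
\begin{equation}\label{eq:fixed}
y(m-\sigma m)=t(m)\quad\text{for all } m\in M_F.
\end{equation}
Solutions exist if and only if $t$ is trivial on $M_F^\sigma$. In that case they form a torsor under $\Hom(M_F/(1-\sigma)M_F,\C^*)$, which has dimension $\dim\Gamma$. Taking $\Gamma$ to be an edge, we obtain condition (2).

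Now let $\Gamma=\{b\}$ be a vertex, so that $O_F$ contains fixed points. Choose $m\in F\cap M$. The section $x^m$ does not vanish on $O_F$. Hence
$$\varepsilon\, t(m)\,y(\sigma m-m)=1$$
for all solutions $y$ of (\ref{eq:fixed}). So $\sigma m-m$ is killed by every character of $M_F/(1-\sigma)M_F$. Thus $\sigma m-m=\sigma m'-m'$ for some $m'\in M_F$. The lattice point $m-m'$ is fixed by $\sigma$ and lies in the affine span of $F$, so it equals $b$. By (\ref{eq:fixed}), the displayed equation becomes $\varepsilon\, t(b)=1$.

Finally let $b$ and $b+ke$ be the ends of an edge of $\Delta^\sigma$, with $e$ primitive. Then $t(e)^k=1$, and $t(e)$ has order $p$. So $p$ divides $k$. Since the edge graph of a polytope is connected, the lemma follows.
\end{proof}

The next lemma says that this divisibility is the largest possible.

\begin{lemma}\label{lem:tight}
Let $\Lambda$ be a lattice of rank $r>0$ and let $\Gamma\subset\Lambda_\R$ be an $r$-dimensional lattice polytope. Suppose that a homomorphism $c:\Lambda\to\Z/p$ is nonzero on all primitive edge vectors of $\Gamma$, and that the vertices of $\Gamma$ are congruent modulo $pk\Lambda$ for some integer $k>1$. Then $\Gamma$ has at least two interior lattice points.
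\end{lemma}

\begin{proof}
After a translation, $\Gamma=pkQ$ for a lattice polytope $Q$. For a vertex $v$ of $Q$, let $S_v(y)$ be the generating function of the lattice points in the cone spanned by $Q-v$. It is a rational function on $\Hom(\Lambda,\C^*)$. Its denominator is a product of terms $1-y^e$, where $e$ is a primitive edge vector. Brion's formula and its version for interior points (\cite{Bri88}, see also \cite[Section 13.2]{CLS11}) give
$$\sum_v S_v(y)=1,\qquad \sum_{m\in {\rm int}(pQ)\cap\Lambda}y^m=(-1)^r\sum_v y^{pv}S_v(y^{-1}).$$
Evaluate at the point $y$ with $y^m=\exp(2\pi i\,c(m)/p)$. No denominator vanishes there, and $y^{pv}=1$. So the second sum equals $(-1)^r$, and $pQ$ has an interior lattice point $m$. Then the points $m+p(k-1)v$, where $v$ runs over the vertices of $Q$, are distinct interior lattice points of $\Gamma$.
\end{proof}

One usually replaces $P$ by a projective toric variety $\widehat P$ with a crepant birational toric morphism $\widehat P\to P$, and $X$ by its preimage $\widehat X$. As $P$ is the anticanonical model of $\widehat P$, we have $\Aut(\widehat P)<\Aut(P)$. This produces no further free actions.

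\begin{lemma}\label{lem:crepant}
If a finite group $G<\Aut(\widehat P)$ preserves $\widehat X$ and acts freely on it, then $(X,G)$ is a free pair.
\end{lemma}

\begin{proof}
It suffices to show that $\widehat P^g\to P^g$ is surjective for each $g\in\Aut(\widehat P)$ of finite order. Applying \cite[Theorem 7.5]{St68} to $\Aut^0(\widehat P)$, we may assume that $g$ is monomial, with linear part $\sigma$.

Let $y\in P^g$ lie in the orbit of the cone $\tau\subset N_\R$. Then $\tau$ is $\sigma$-stable. Let $W$ be the $\sigma$-fixed part of the span of $\tau$, and choose a general vector of $W$ in the relative interior of $\tau$. It lies in the relative interior of a cone $\tau'$ of the fan of $\widehat P$. This cone is $\sigma$-stable and its span contains $W$. The fiber over $y$ of the orbit of $\tau'$ is therefore a torsor under a torus on whose cocharacters $\sigma$ has no eigenvalue $1$. So $g$ has a fixed point in this fiber.
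\end{proof}

\section{Free actions on reflexive polytopes and solvability}

In Lemmas \ref{lem:inj}, \ref{lem:key} and \ref{lem:elliptic}, $(X,G)$ is a free pair in $P$ such that $|G|$ is divisible by at least two primes. Let $g\in G$ have order $p$. By Lemmas \ref{lem:rho} and \ref{lem:fixed}, $\rho(g)$ has a $p$-coloring, and the vertices of $\Delta^{\rho(g)}$ are lattice points congruent modulo $p$. We use these two facts without further mention.

\begin{lemma}\label{lem:inj}
The homomorphism $\rho$ is injective on $G$.
\end{lemma}

\begin{proof}
Suppose the kernel contains an element of order $p$. Then all vertices of $\Delta$ are congruent modulo $p$ to one vertex $v$. Choose $h\in G$ of order $q\neq p$ and put $\tau=\rho(h)$. Averaging over $\la\tau\ra$ maps $\Delta$ onto $\Delta^\tau$. So for each vertex $b$ of $\Delta^\tau$, the vector $qb$ is a sum of $q$ vertices of $\Delta$. Since $b\in M$, we get $b\equiv v$ modulo $p$.

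As $v$ is primitive, $b\neq0$, and so $M^\tau\neq 0$. The vertices of $\Delta^\tau$ are congruent modulo $pq$, and $\tau$ has a $q$-coloring. This contradicts Lemma \ref{lem:tight}.
\end{proof}

\begin{notation}
From now on $G$ acts on $M$ through $\rho$, and we regard it as a subgroup of $\Aut(\Delta)$. An element $g$ is called {\it elliptic} if $M^g=0$. The only elliptic involution is $-1$.
\end{notation}

\begin{lemma}\label{lem:frob}
Let $h$ be an automorphism of prime order $p$ of a finite abelian group $A$, fixing only the identity. Let $\Lambda$ be a lattice with an action of $A\rtimes\la h\ra$. Put $\nu=\sum_{a\in A}a$ and $\eta=1+h+\cdots+h^{p-1}$.

(1) If $m\in\Lambda^h$, then $|A|m-\nu m\in\eta\Lambda$.

(2) If $\Lambda^h=0$, then $A$ acts trivially on $\Lambda$.
\end{lemma}

\begin{proof}
(1) Let $A'$ be a set of representatives for the orbits of $\la h\ra$ on $A\setminus\{1\}$. Then $|A|m-\nu m=\eta\sum_{a\in A'}(m-am)$.

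(2) Every element outside $A$ lies in exactly one of the groups $a\la h\ra a^{-1}$. So $\nu\eta+|A|=\nu+\sum_{a\in A}a\eta a^{-1}$ in the group ring. On $\Lambda$ we have $\eta=0$. Hence $|A|m=\nu m$ for every $m$, and $\nu m$ is fixed by $A$.
\end{proof}

The following lemma is the main step.

\begin{lemma}\label{lem:key}
Let $h\in G$ be of order $p$. If $h$ normalizes a nontrivial $q$-subgroup of $G$ for some $q\neq p$, then $h$ is elliptic.
\end{lemma}

\begin{proof}
Suppose $M^h\neq0$. Let $A$ be a minimal nontrivial $q$-subgroup normalized by $h$. Then $A$ is elementary abelian, and one of the following holds:

(i) $|A|=q$ and $h$ centralizes $A$;

(ii) $h$ centralizes no element of $A\setminus\{1\}$.

\noindent Put $H=A\la h\ra$ and $\nu=\sum_{a\in A}a$, and fix $g\in A\setminus\{1\}$.

We first show that $h$ has a $p$-coloring $c$ such that
\begin{equation}\label{eq:nu}
c(\nu m)=|A|\,c(m)\quad\text{for all } m\in M^h.
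\end{equation}
In case (ii) every $p$-coloring has this property, by Lemma \ref{lem:frob} (1). In case (i), apply Lemma \ref{lem:rho} to the automorphism $gh$ of order $pq$. We may then assume that both $g$ and $h$ are monomial. Applying $gh=hg$ to $x^m$ gives $t_h(gm)=t_h(m)$ for $m\in M^h$. So the coloring defined by $t_h$ is $A$-invariant, and (\ref{eq:nu}) holds.

The projection $\pi=\nu/|A|$ maps $\Delta^h$ onto $\Delta^H$ and is the identity on $\Delta^H$. By (\ref{eq:nu}), $c(\nu e)\neq0$ for every primitive edge vector $e$ of $\Delta^h$. So $\pi$ contracts no edge, and in particular $M^H\neq0$.

The preimage in $\Delta^h$ of a face of $\Delta^H$ is a face. For a vertex this preimage has no edges. Hence every vertex of $\Delta^H$ is a vertex of $\Delta^h$, and these vertices are lattice points congruent modulo $p$. For an edge of $\Delta^H$ with primitive vector $e'$, the preimage contains an edge, with primitive vector $e$ say. Then $\nu e\in\Z e'$, so $c(e')\neq0$.

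By Lemma \ref{lem:tight}, we have a contradiction once we know that the vertices of $\Delta^H$ are also congruent modulo $q$.

In case (i) we exchange the roles of $g$ and $h$. This shows that every vertex of $\Delta^H$ is a vertex of $\Delta^g$, which suffices.

In case (ii), fix a vertex $w$ of $\Delta^g$. Let $b$ be a vertex of $\Delta^H$ and let $F$ be the smallest face of $\Delta$ containing $b$. Then $F$ is $H$-stable. As $b$ is a vertex of $\Delta^h$, we have $M_F^h=0$. By Lemma \ref{lem:frob} (2), $A$ acts trivially on $M_F$. Since $A$ also fixes $b$, it fixes $F$ pointwise. So the vertices of $F$ are vertices of $\Delta^g$, and they are congruent to $w$ modulo $q$. For one such vertex $v$ we have
$$pb=v+hv+\cdots+h^{p-1}v\equiv pw \pmod {qM}.$$
Therefore $b\equiv w$ modulo $q$.
\end{proof}

\begin{lemma}\label{lem:elliptic}
The group $G$ acts freely on $M\setminus\{0\}$.
\end{lemma}

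\begin{proof}
Suppose that some element of prime order $\ell$ is not elliptic. Put $R=O_\ell(G)$, and choose $\gamma\in G$ of prime order $q\neq\ell$.

\smallskip
{\it Step 1: $q$ is odd and $R\neq1$.}
Suppose $|G|$ is even. An involution outside $O_2(G)$ inverts an element of odd prime order (\cite[Theorem 2.13]{Is08}). By Lemma \ref{lem:key} it would then be $-1$, which is central. So $O_2(G)$ contains all involutions. By Lemma \ref{lem:key} again, all elements of odd prime order are elliptic. Thus $\ell=2$, and $R$ contains an involution other than $-1$.

Suppose $|G|$ is odd. Then $G$ is solvable (\cite{FT63}). By Lemma \ref{lem:key}, $O_p(G)=1$ for all $p\neq\ell$. So $R$ is the Fitting subgroup of $G$, and it contains its centralizer. In particular $\gamma$ does not centralize $R$.

\smallskip
{\it Step 2: the abelian subgroups normalized by $\gamma$.}
By Lemma \ref{lem:key}, $\gamma$ is elliptic, and so is every element of order $\ell$ which commutes with $\gamma$. Hence the centralizer $C_R(\gamma)$ acts freely on $M\setminus\{0\}$, and its abelian subgroups are cyclic. Let $V<R$ be abelian and normalized by $\gamma$. Then $V=C_V(\gamma)\times[V,\gamma]$, and $[V,\gamma]=1$ by Lemma \ref{lem:frob} (2). We conclude:
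\begin{equation}\label{eq:cyclic}
\text{every $\gamma$-stable abelian subgroup of $R$ is cyclic and lies in $C_R(\gamma)$.}
\end{equation}
Recall also that an $\ell$-group without a normal subgroup $C_\ell\times C_\ell$ is cyclic, or else $\ell=2$ and it is dihedral, semidihedral or generalized quaternion (\cite[Theorem 5.4.10]{Go80}).

\smallskip
{\it Step 3: the case $\ell$ odd.}
By Step 1 and (\ref{eq:cyclic}), $R$ is not cyclic. So it has a normal subgroup $C_\ell\times C_\ell$, which lies in the second center $Z_2(R)$. Hence $E=\Omega_1(Z_2(R))$ is noncyclic, of class at most $2$ and exponent $\ell$. Its center $Z$ is cyclic by (\ref{eq:cyclic}). So $E$ is extraspecial, of order $\ell^{2k+1}$ say, and $C_E(\gamma)=Z$.

Thus $\gamma$ acts symplectically on $E/Z$ with no nonzero fixed vector. So $q$ divides $\ell^i\pm1$ for some $1\leq i\leq k$. Since $q$ and $\ell$ are odd, $q\leq\ell^k$.

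Let $W\subset M_\C$ be an irreducible representation of $E\la\gamma\ra$. The group $Z$ acts nontrivially on $W$, so $W$ has dimension $\ell^k$ and is irreducible under $E$. The space ${\rm End}(W)$ is the direct sum of lines indexed by $E/Z$, and $\gamma$ permutes these lines. It follows that $|{\rm tr}(\gamma^j|_W)|^2=1$ for $0<j<q$. Therefore
$$\dim W^\gamma\geq \frac{\ell^k-(q-1)}{q}>0.$$
This is impossible, because $\gamma$ is elliptic.

\smallskip
{\it Step 4: the case $\ell=2$.}
By (\ref{eq:cyclic}), $Z(R)$ is cyclic and its involution is elliptic. So $-1\in G$ and $\Delta=-\Delta$. The group $R$ has other involutions, and none of them commutes with $\gamma$. Nonabelian dihedral and semidihedral $2$-groups have no automorphism of order $q$. So $R$ has a normal subgroup $C_2\times C_2$, which necessarily contains $-1$.

Let $V=\Omega_1(Z(R/\{\pm1\}))$ and let $E<R$ be its preimage. Then $E$ contains this normal subgroup. Squaring in $E$ defines a $\gamma$-invariant quadratic form on the $\mathbb F_2$-vector space $V$. Let $s>0$ be the number of nonzero singular vectors. Then $E$ has exactly $2s$ involutions other than $-1$, and they form $2s/q$ orbits under conjugation by $\la\gamma\ra$.

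Since $Z(E)$ is cyclic by (\ref{eq:cyclic}), the quadratic form is nondegenerate. So it is one of those in Table \ref{tab:forms}, where $u$ is the number of nonzero vectors in a maximal totally singular subspace. The prime $q$ divides the order of the orthogonal group, so $q\leq 2^k+1$. By the table, $s/u\geq 2^{k-1}+1$. Hence
\begin{equation}\label{eq:count}
u<2s/q.
\end{equation}

\begin{table}[ht]
\caption{Nondegenerate quadratic forms over $\mathbb F_2$}\label{tab:forms}
\begin{center}
{\footnotesize
\begin{tabular}{|c|c|c|c|}
\hline
$\dim V$ & Witt index & $s$ & $u$\\
\hline
$2k$ & $k$ & $(2^k-1)(2^{k-1}+1)$ & $2^k-1$\\
\hline
$2k$ & $k-1$ & $(2^{k-1}-1)(2^k+1)$ & $2^{k-1}-1$\\
\hline
$2k+1$ & $k$ & $(2^k-1)(2^k+1)$ & $2^k-1$\\
\hline
\end{tabular}
}
\end{center}
\end{table}

Fix a nonzero $n\in U$. Since $\Delta=-\Delta$, it takes only the values $0,\pm1$ on $\Delta\cap M$. Let $\sigma\neq-1$ be an involution in $E$, and let $v$ be a vertex of $\Delta^{-\sigma}$. We have $\sum_{j=0}^{q-1}\gamma^jv=0$, and $q$ is odd. So $\la\gamma^jv,n\ra=0$ for some $j$.

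Put $\tau=\gamma^j\sigma\gamma^{-j}$. All vertices of $\Delta^{-\tau}$ are congruent to $\gamma^jv$ modulo $2$. Thus $n$ is even on them, and therefore zero. So $n$ vanishes on the $(-1)$-eigenspace of $\tau$, which means that $\tau$ fixes $n$.

We have shown that the stabilizer $E_n$ meets each of the $2s/q$ orbits. But $-1\notin E_n$, so $E_n$ maps isomorphically onto a totally singular subspace of $V$. Hence $2s/q\leq u$, contrary to (\ref{eq:count}).
\end{proof}

The group $\SL(2,5)$ does act freely on the nonzero vectors of a lattice, for instance the icosian lattice of rank $8$. Reflexivity rules this out.

\begin{lemma}\label{lem:ico}
Let $\Delta$ be any reflexive polytope. No subgroup $I\cong\SL(2,5)$ of $\Aut(\Delta)$ acts freely on $M\setminus\{0\}$.
\end{lemma}

\begin{proof}
Suppose $I$ acts freely. Its involution is $-1$, so $\Delta=-\Delta$. The only fixed point free irreducible complex representations of $I$ are the two of dimension $2$, say $V_1$ and $V_2$. They come from two embeddings $\iota_1,\iota_2$ of $I$ into the unit quaternions. Let $\pi_1,\pi_2$ be the corresponding isotypic projections of $M_\R$. They are defined over $\Q(\sqrt5)$, they are Galois conjugate, and $\pi_1+\pi_2=1$.

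Fix a vertex $m$ of $\Delta$ and $n\in U$. Consider the functions on $I$ given by
$$f(g)=\la gm,n\ra,\qquad f_i(g)=\la g\pi_im,n\ra .$$
Then $f=f_1+f_2$ takes values in $\{0,\pm1\}$, so $f^4=f^2$. Moreover $f_i(g)={\rm Re}(\iota_i(g)a_i)$ for some quaternion $a_i$. Put $x_i=|a_i|^2$ and $s=x_1+x_2$. We claim that $x_1,x_2\leq 4/5$. We may assume $f\neq0$. Then $x_1x_2>0$, since $f_1$ and $f_2$ are Galois conjugate.

Write $\Av$ for the average over a group. The binary tetrahedral and icosahedral groups have no invariants in ${\rm Sym}^2\C^2$ or ${\rm Sym}^4\C^2$. So for both of them, averages of quadratic and quartic forms agree with those over the unit sphere. This gives
\begin{equation}\label{eq:moments}
\Av\big({\rm Re}(ga)^2\big)=|a|^2/4,\qquad \Av\big({\rm Re}(ga)^4\big)=|a|^4/8 .
\end{equation}

The function $f_i^k$ is a sum of matrix coefficients of $V_i^{\otimes k}$. We have
$$V_i^{\otimes2}=\C\oplus{\rm Sym}^2V_i,\qquad V_i^{\otimes3}=V_i^{\oplus2}\oplus{\rm Sym}^3V_i .$$
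These symmetric powers are irreducible, and ${\rm Sym}^2V_1\not\cong{\rm Sym}^2V_2$. By orthogonality of matrix coefficients,
$$\Av(f_1f_2)=\Av(f_1^3f_2)=\Av(f_1f_2^3)=0,\qquad \Av(f_1^2f_2^2)=x_1x_2/16 .$$
So $\Av(f^2)=s/4$, and the equality $\Av(f^4)=\Av(f^2)$ reads $x_1x_2=s(2-s)$. Since $0<x_1x_2\leq s^2/4$, we obtain
\begin{equation}\label{eq:s}
8/5\leq s<2,
\end{equation}
and $s=8/5$ only if $x_1=x_2$.

Now let $J\cong\SL(2,3)$ be a subgroup of index $5$ in $I$. The restrictions of $\iota_1$ and $\iota_2$ to $J$ are conjugate by a unit quaternion. So on each coset $Jg$ we can write $f(jg)={\rm Re}(\iota_1(j)a)$ for some $a$. By (\ref{eq:moments}) and $f^4=f^2$, we have $|a|^2\in\{0,2\}$. Thus the average of $f^2$ over each of the five cosets is $0$ or $1/2$. It follows that $s\in\frac25\Z$. By (\ref{eq:s}), $s=8/5$ and $x_1=x_2=4/5$. This proves the claim.

In particular $|\la\pi_im,n\ra|\leq2/\sqrt5$ for all vertices $m$ and all $n\in U$. That is,
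$$\pi_i(\Delta)\subset\tfrac{2}{\sqrt5}\,\Delta .$$
As $\pi_i$ is idempotent and $2/\sqrt5<1$, we get $\pi_1=\pi_2=0$, which is absurd.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Delta$ be a reflexive polytope of dimension $d\geq2$, and let $P$ be its toric Fano variety.

(1) Every finite subgroup of $\Aut(P)$ which preserves an anticanonical divisor and acts freely on it is solvable.

(2) Let $G$ be a finite group whose order is divisible by at least two primes. Then the following are equivalent:
\begin{itemize}
\item[(a)] $G$ acts on $P$, preserving some $X\in|-K_P|$ and acting freely on it;
\item[(b)] the same holds with $X$ a Calabi-Yau variety with canonical singularities;
\item[(c)] $G$ is isomorphic to a subgroup of $\Aut(\Delta)$ which acts freely on the boundary of $\Delta$.
\end{itemize}
\end{theorem}

\begin{proof}
We begin with (2). Acting freely on the boundary of $\Delta$ is the same as acting freely on $M\setminus\{0\}$. So (a) implies (c) by Lemmas \ref{lem:inj} and \ref{lem:elliptic}. Clearly (b) implies (a).

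Assume (c), and let $G$ act on $P$ by $x^m\mapsto x^{gm}$. An element $g\neq1$ preserves no proper face of $\Delta$, since it would fix the barycenter. So its fixed points lie in $T$, and there are finitely many of them. Let $f=\sum_vx^v$, where $v$ runs over the vertices of $\Delta$. Consider the pencil
$$X_\lambda=(f=\lambda),\qquad X_\infty=D .$$
Every member is preserved by $G$, and a general member misses the fixed points.

Let $\mathfrak b$ be the base ideal of the pencil. Let $E$ be a prime divisor over $P$, with log discrepancy $a(E)>0$. As $(P,D)$ is log canonical,
$$\Ord_E\mathfrak b\leq\Ord_ED\leq a(E).$$
If the second inequality is an equality, then $E$ is toric. Its center then contains a torus fixed point, where the section $f$ does not vanish, so $\Ord_E\mathfrak b=0$. Thus $\Ord_E\mathfrak b<a(E)$ in all cases.

By Bertini's theorem on a log resolution of $\mathfrak b$, the pair $(P,X_\lambda)$ is plt for general $\lambda$. So $X_\lambda$ is normal and klt (\cite[5.50, 5.51]{KM98}). It is connected because it is ample. Its canonical divisor is trivial, so its singularities are canonical. The exact sequence $0\to\omega_P\to\mathcal O_P\to\mathcal O_{X_\lambda}\to0$ gives $H^i(\mathcal O_{X_\lambda})=0$ for $0<i<d-1$. This proves (b).

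For (1), groups of prime power order are solvable. Any other group acts freely on $M\setminus\{0\}$ by (2), so it has a fixed point free representation. By a theorem of Zassenhaus, a non-solvable finite group with such a representation contains $\SL(2,5)$ (\cite[Theorem 6.3.1]{Wo11}). This is excluded by Lemma \ref{lem:ico}.
\end{proof}

\begin{corollary}\label{cor:pi1}
Let $d\geq4$, and let $\widehat X\subset\widehat P$ be a smooth Calabi-Yau manifold obtained from a nondegenerate anticanonical hypersurface by Batyrev's construction. Let $G<\Aut(\widehat P)$ be a finite group which preserves $\widehat X$ and acts freely on it.

(1) The group $\pi_1(\widehat X/G)$ is solvable.

(2) Either $G$ has prime power order, or every abelian subgroup of $G$ and every subgroup of order $pq$ is cyclic.
\end{corollary}

\begin{proof}
Theorem \ref{thm:main} applies by Lemma \ref{lem:crepant}. The group $\pi_1(\widehat X)$ is cyclic by \cite[Section 1]{BK06}, which gives (1). Groups with a fixed point free representation have the properties in (2), see \cite[Section 5.3]{Wo11}.
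\end{proof}

For instance, $D_{2p}$ with $p$ odd, $A_4$, and $C_p\times C_p\times C_q$ with $p\neq q$ do not occur as $G$ in any dimension. The exception for prime powers is needed, as the free action of $C_5\times C_5$ on the Fermat quintic shows. Infinitely many other groups do occur in Theorem \ref{thm:main} (2).

\begin{example}\label{ex:groups}
Let $p,q$ be distinct odd primes. Let $M$ be the lattice of integral $p\times q$ matrices whose rows and columns sum to zero. Let $\Delta$ be defined by requiring all entries to lie in $[-1,1]$. The incidence matrix of a bipartite graph is totally unimodular, so $\Delta$ has integral vertices and is reflexive. It is dual to a cyclotomic polytope (cf. \cite{BH06}). The group $C_{2pq}$, generated by $-1$ and the cyclic shifts of rows and of columns, acts freely on its boundary. Similarly $\SL(2,3)$ acts freely on the boundary of the $24$-cell (\cite{Br12}).

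Now let $G$ be a finite group, and let $G_0$ be the normal subgroup generated by its elements of prime order. Suppose $G_0$ acts freely on the boundary of a reflexive polytope $\Delta_0$. Then $G$ acts freely on the boundary of the product of $[G:G_0]$ copies of $\Delta_0$ in the induced lattice. Indeed, an element of prime order preserves each summand and fixes no nonzero vector in it.

So $G$ occurs whenever $G_0\cong\SL(2,3)$, or $G_0$ is cyclic and its order has at most two odd prime factors. In particular the binary tetrahedral and octahedral groups act freely on Calabi-Yau hypersurfaces with canonical singularities, while the binary icosahedral group never does so through $\Aut(P)$.
\end{example}

\begin{remark}
In the proof of Theorem \ref{thm:main}, the quotients $X_\lambda/G$ degenerate to $D/G$. The strata of $D/G$ are indexed by the cells of the spherical space form $\partial\Delta/G$. We do not know whether every solvable space form group acts freely on the boundary of some reflexive polytope. The smallest cyclic group not covered by Example \ref{ex:groups} is $C_{105}$.
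\end{remark}

\end{document}
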